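\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\supp}{\operatorname{supp}}

\title{Second weight codewords of affine Cartesian codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Our purpose is to classify the second weight codewords of affine Cartesian codes, over any field and on any grid. Generalized Reed-Muller codes are the case where the grid is $\F_q^m$.

\medskip
Let $K$ be a field and let $A_1,\ldots,A_m$ be finite subsets of $K$, of cardinalities $2\le n_1\le\cdots\le n_m$. We call $n_i$ the \emph{size} of the coordinate $x_i$. We put
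$$X=A_1\times\cdots\times A_m,\qquad \sigma=\sum_{i=1}^m(n_i-1),\qquad P_i=\prod_{\alpha\in A_i}(x_i-\alpha).$$
The \emph{affine Cartesian code} $C_X(r)$ of \cite{GT,LRV} is the space of functions $X\to K$ given by polynomials of degree at most $r$; it is zero if $r<0$. The weight $|f|$ of a codeword is the cardinality of its support, and $W_1<W_2$ are the two smallest nonzero weights. For $K=A_1=\cdots=A_m=\F_q$ we get the generalized Reed-Muller code $R_q(r,m)$.

For $1\le r\le\sigma$ we write
$$r=\sum_{i=1}^t(n_i-1)+s,\qquad 0\le t\le m-1,\quad 1\le s\le n_{t+1}-1.$$
The following notation is kept throughout, with $n$ and $N$ defined when $t\le m-2$:
$$e=\sigma-r,\qquad k=m-t,\qquad a=n_{t+1}-s,\qquad n=n_{t+2},\qquad N=n_{t+3}\cdots n_m .$$
The theorem of Alon and F\"uredi \cite{AF} (see also \cite{GT,LRV}) says that $W_1=a\,n_{t+2}\cdots n_m$.

\medskip
For generalized Reed-Muller codes, the minimum weight codewords were found by Delsarte, Goethals and MacWilliams \cite{DGM}. The second weight is due to Erickson, Geil, Rolland and Bruen \cite{Er,Ge08,Ro,Br}, and the binary case is contained in the work of Kasami and Tokura \cite{KT}. After partial results in \cite{CR,Sb}, Leducq proved the following theorem.

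\begin{theorem}[{\cite[Theorems 2.3 and 2.4]{Le}}]\label{leducq}
Let $0\le t\le m-2$ and $2\le s\le q-1$. The support of a second weight codeword of $R_q(t(q-1)+s,m)$ lies in an affine subspace $\Pi$ of codimension $t$. It is obtained either from $q-s+1$ parallel hyperplanes of $\Pi$ by removing a transversal hyperplane, or from $q-s+1$ hyperplanes of $\Pi$ through a common subspace of codimension $2$ in $\Pi$ by removing this subspace.
\end{theorem}

The same paper also treats the cases $s=1$ and $t=m-1$.

Less is known on other grids. Carvalho and Neumann \cite{Ca,CN17} compute $W_2$ for $s\ne1$, and they treat the remaining orders in \cite{CN21} for products of subfields. They show in \cite{CN17} that some hyperplane arrangements have weight $W_2$, but this does not determine all the words of that weight (see \cite[Section 1]{CN20}). The minimum weight codewords are described in \cite{CN20} and counted in \cite{DG} when the $A_i$ are nested fields. For arbitrary sets even these words need not be products of linear factors \cite{Ge19}, and their description is pointed out as a difficult problem in \cite{DG}.

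\medskip
We remove every hypothesis on the field and on the sets. What remains true of Theorem \ref{leducq} on an arbitrary grid is that the support is a complete intersection of prescribed degrees. When $s=1$ and $n_{t+1}=n_{t+2}$ the answer has another form: both $W_2$ and its codewords come from polynomials of degree one, apart from three families attached to $\F_2$, $\F_3$ and $\F_4$. For nested fields we deduce explicit normal forms. We do not use Theorem \ref{leducq}, which is recovered as a special case. The family attached to $\F_4$ already occurs in generalized Reed-Muller codes, and it is missing from \cite[Theorem 2.5]{Le}.

Standard monomials were applied to second weights in \cite{Ge08,Ro,CN17}. We apply them to the support instead of the zero set, and combine them with Cayley-Bacharach duality. The idea that extremal Cayley-Bacharach sets are complete intersections appears in \cite{EP} for the plane and in the conjectures of \cite{EGH}.

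Section 2 contains the statements and Section 3 the tools. The cases are then proved one after the other.

\section{Results}

Subspaces are affine, and the \emph{dimension} of a set is that of its affine span. The \emph{leading form} $g^*$ of a polynomial $g$ is its homogeneous part of highest degree.

A set $S\subset K^m$ is a \emph{complete intersection of type $(c_1,\ldots,c_m)$} if $|S|=c_1\cdots c_m$ and there are polynomials $g_1,\ldots,g_m$ over the algebraic closure $\Kb$, of degrees $c_1,\ldots,c_m$, which vanish on $S$ and whose leading forms have no common zero other than the origin. If moreover $S\subset X$ and $\sum(c_i-1)=e$, then $S$ is the support of a codeword of $C_X(r)$, unique up to a scalar (Lemma \ref{dual} and the Appendix). In a type, $c^u$ stands for $u$ entries equal to $c$.

A \emph{quadrangle} is a set of four coplanar points, no three of them collinear. A \emph{parallelepiped} is the image of $\{0,1\}^3$ under an injective affine map. These are complete intersections of types $(1,\ldots,1,2,2)$ and $(1,\ldots,1,2,2,2)$.

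\subsection{Minimum weight codewords}

\begin{theorem}\label{min}
Let $1\le r\le\sigma$. A codeword of $C_X(r)$ has weight $W_1$ if and only if its support is a complete intersection of type
$$b=(1^t,a,n_{t+2},\ldots,n_m).$$
\end{theorem}

If $r\ge\sigma-1$, the code has codimension at most one. So in all statements on the second weight we assume $1\le r\le\sigma-2$, which gives $e\ge2$.

\subsection{Case where $t=m-1$}

\begin{proposition}\label{last}
If $t=m-1$, then $W_2=a+1$. The supports of the second weight codewords are the sets of $a+1$ collinear points of $X$ and, if $a=3$, the quadrangles contained in $X$.
\end{proposition}

\subsection{Case where $t\le m-2$ and $a\le n-2$}

This is the case where $s\ge2$ or $n_{t+1}<n_{t+2}$. It contains the whole range of Theorem \ref{leducq}.

\begin{theorem}\label{main}
Let $t\le m-2$ and $a\le n-2$. Then $W_2=(a+1)(n-1)N$, and a codeword of $C_X(r)$ has weight $W_2$ if and only if its support is a complete intersection of type
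$$b'=(1^t,\,a+1,\,n-1,\,n_{t+3},\ldots,n_m).$$
\end{theorem}

The formula for $W_2$ is that of \cite{CN17}; the new part is the classification.

\begin{remark}
Hyperplane arrangements are not enough. Let $n\ge3$ and let $A=\{0,1,3,6,\ldots\}\subset\mathbb{Q}$ consist of the first $n$ triangular numbers. The irreducible conic $(x_1-x_2)^2=x_1+x_2$ meets $A^2$ in the origin and in the $2(n-1)$ ordered pairs of consecutive elements of $A$. It gives a word of $C_{A^2}(2)$ of weight $(n-1)^2=W_2$.
\end{remark}

\subsection{Case where $t\le m-2$ and $a=n-1$}

Here $s=1$, $n_{t+1}=n_{t+2}=n$ and $W_1=(n-1)nN$.

For a product $Y=\prod_{i\in I}A_i$ of some of the sets, put $\sigma_Y=\sum_{i\in I}(n_i-1)$ and $\omega_Y=\prod_{i\in I}P_i'(x_i)$. If $|I|=k$, then $\sigma_Y-e\le1$, so the words of $C_Y(\sigma_Y-e)$ are affine functions. Let $g$ be such a word. Let $\iota:K^I\to K^m$ be an affine section of the coordinate projection with $\iota(\supp g)\subset X$. The corresponding \emph{lift} of $g$ is the function $f$ with support $\iota(\supp g)$ given by
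$$f(\iota(y))=g(y)\,\omega_X(\iota(y))/\omega_Y(y)\qquad(y\in\supp g).$$
It is a codeword of $C_X(r)$ with the same weight as $g$. Let $\Lambda$ be the smallest weight greater than $W_1$ of these affine functions $g$, as $I$ runs over the sets of $k$ indices. Thus $\Lambda$ is found by counting grid points on hyperplanes.

Replacing a set $A_i$ by its image under an affine bijection of $K$ does not change the code. We call this \emph{normalizing} $A_i$.

\begin{theorem}\label{exc}
Let $t\le m-2$ and $a=n-1$. Then
$$W_2=\begin{cases}\min\big(\Lambda,(n^2-1)N\big)&\text{if }t\ge1\text{ and }n\le3,\\ \Lambda&\text{otherwise.}\end{cases}$$
Every second weight codeword is a lift of an affine function, unless $t\ge1$ and we are in one of the three cases below. In these cases the sets of size $n$ can be normalized to a subfield $\F_n$ of $K$. Up to an $\F_n$-affine transformation of the coordinates of size $n$, the supports of the other second weight codewords are then exactly the sets $T\times A_{j+1}\times\cdots\times A_m$ with $T\subset A_1\times\cdots\times A_j$ as follows.
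\begin{enumerate}
\item[(a)] If $n=4$ and $W_2=16N$: $j=t+1$ and $T$ is a quadrangle.
\item[(b)] If $n=3$ and $W_2=8N$: $j=t+2$ and $T$ is a parallelepiped.
\item[(c)] If $n=n_{t+3}=2$ and $W_2=3N$: $j=t+3$ and $T$ is a set of dimension $4$ formed by six points with sum zero.
\end{enumerate}
\end{theorem}

For $K=\F_2$, family (c) is that of Kasami and Tokura \cite{KT}. The number $\Lambda$ cannot be replaced by a formula in the sizes alone; see Remark \ref{torus}.

\subsection{Case where the sets are nested fields}

Put $\delta_i=1-x_i^{n_i-1}$ and $\delta=\delta_1\cdots\delta_t$.

\begin{theorem}\label{tower}
Let $A_1\subset\cdots\subset A_m$ be subfields of $K$ and let $t\le m-2$. Up to a nonzero scalar and an affine transformation preserving $X$, the second weight codewords of $C_X(r)$ are the following.
\begin{enumerate}
\item If $a\le n-2$, the words
$$x_{t+2}\prod_{\beta\in A_i\setminus B}(x_i-\beta)\prod_{l\le t+1,\ l\ne i}\delta_l\qquad(i\le t+1,\ B\subset A_i,\ |B|=a+1),$$
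and, when $n_{t+1}=n$, the words $\delta L_1\cdots L_s$, where the $L_l$ are pairwise nonproportional linear forms over $\F_n$ in $x_{t+1}$ and $x_{t+2}$.
\item If $a=n-1$, the words (a), (b), (c) of Theorem \ref{exc} when they occur, and the following lifts.
\begin{itemize}
\item For $K\ne\F_n$: $\delta\,(x_{t+1}+\lambda x_{t+2})$ with $\lambda\in K\setminus\F_n$, and $\delta\,x_l$ with $n_l=n^2$. Here $W_2=\Lambda=(n^2-1)N$.
\item For $K=\F_n$: the word $\delta$, provided that $t=0$ or $n\ge4$. Here $\Lambda=n^2N$.
\end{itemize}
\end{enumerate}
\end{theorem}

For $X=\F_q^m$, part 1 is Theorem \ref{leducq}. For $q=4$, part 2 reads as follows.

\begin{corollary}
Let $1\le t\le m-2$. The supports of the second weight codewords of $R_4(3t+1,m)$ are the subspaces of codimension $t$ and the images under the affine group of the sets $T\times\F_4^{m-t-1}$, where $T\subset\F_4^{t+1}$ is a quadrangle.
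\end{corollary}

For example, $(x_1^2+x_1)(x_2^2+x_2)\in R_4(4,3)$ has weight $16$, and its support is not a plane. Only the subspaces are listed in \cite[Theorem 2.5]{Le}. The proof of Lemma 7.1 there uses, in its notation, the relation $k(q-k)\ne q$, which fails for $q=4$ and $k=2$.

\section{Some tools}

\subsection{Measures}

A \emph{measure} is a function $\varphi:K^m\to K$ with finite support. For a polynomial $h$ we put $\langle\varphi,h\rangle=\sum_x\varphi(x)h(x)$. We say that $\varphi$ has \emph{order at least $j$} if $\langle\varphi,h\rangle=0$ whenever $\deg h<j$.

Let $\varphi$ have support $S\subset X$ and let $Y$ be a product of some of the $A_i$. Write the points of $X$ as $(x,p)$ with $p\in Y$, and put
$$\varphi_p(x)=\omega_Y(p)\varphi(x,p),\qquad M_Y(h)(p)=\langle\varphi_p,h(\cdot,p)\rangle .$$
The support $S_p$ of $\varphi_p$ is the \emph{fibre} of $S$ above $p$. The first part of the next lemma is the known duality of Cartesian codes \cite[Theorem 5.7]{BD}.

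\begin{lemma}\label{dual}
For every integer $j$, the map $f\mapsto f/\omega_X$ is a bijection from $C_X(\sigma-j)$ onto the measures of order at least $j$ supported in $X$. For such a measure, $M_Y(h)\in C_Y(\deg h+\sigma_Y-j)$.
\end{lemma}

\begin{proof}
By Lagrange interpolation,
\begin{equation}\label{lagrange}
\sum_{\alpha\in A_i}\frac{\alpha^l}{P_i'(\alpha)}=\begin{cases}0&\text{if }0\le l<n_i-1,\\1&\text{if }l=n_i-1.\end{cases}
\end{equation}
So $1/\omega_X$ has order at least $\sigma$, and $f/\omega_X$ has order at least $j$. The dimensions agree, because $\prod x_i^{n_i-1}$ has as many monomial divisors of degree at most $\sigma-j$ as of degree at least $j$. For the second assertion, apply the first one to $M_Y(h)/\omega_Y$, which is a measure on $Y$ of order at least $j-\deg h$.
\end{proof}

Given a codeword $f\in C_X(r)$, we always write $S$ for its support and $\varphi=f/\omega_X$. This measure has order at least $e$.

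\subsection{Standard monomials}

Fix a monomial order which refines the degree. For a finite set $S$, let $I_S\subset R=\Kb[x_1,\ldots,x_m]$ be its ideal, and $J_S$ the ideal generated by the leading forms of the elements of $I_S$. Let $\Delta=\Delta(S)$ be the set of monomials which are not leading monomials of elements of $I_S$. We use the following standard facts.

The set $\Delta$ is closed under division and $|\Delta|=|S|$. Its part $\Delta_{\le i}$ of degree at most $i$ is a basis of the functions on $S$ of degree at most $i$. In particular, the number of variables in $\Delta$ is the dimension of $S$. The sum $\sum_{\mu\in\Delta}\tau^{\deg\mu}$ is the Hilbert series of $R/J_S$; we call it the Hilbert series of $S$. If $S\subset X$, every element of $\Delta$ is \emph{reduced}, that is, has degree less than $n_i$ in each $x_i$.

We write $\Div(\mu)$ for the set of monomials dividing $\mu$, and $[c]=1+\tau+\cdots+\tau^{c-1}$. Part 3 below comes from the usual inequality for Cayley-Bacharach sets \cite{GKR}.

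\begin{lemma}\label{std}
Let $\varphi\ne0$ be a measure of order at least $j$, with support $S$.
\begin{enumerate}
\item The measures of order at least $i$ supported in $S$ form a space of dimension $|\Delta_{\ge i}|$. In particular, $\Delta$ contains a monomial of degree $j$.
\item The smallest monomial $\mu$ with $\langle\varphi,\mu\rangle\neq0$, called the \emph{initial monomial} of $\varphi$, belongs to $\Delta(S')$ for every finite set $S'\supset S$.
\item If $\mu\in\Delta$ has degree $j$ and $\Gamma=\Delta\setminus\Div(\mu)$, then $|\Gamma_{\le i}|\le|\Gamma_{\ge j-i}|$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space in part 1 is the orthogonal of the functions of degree less than $i$. For part 2, a monomial outside $\Delta(S')$ agrees on $S'$ with a combination of smaller monomials.

For part 3, the measures $h\varphi$ with $\deg h\le i$ have order at least $j-i$ and form a space of dimension $|\Delta_{\le i}|$. Hence $|\Delta_{\le i}|\le|\Delta_{\ge j-i}|$. The involution $\nu\mapsto\mu/\nu$ shows that $\Div(\mu)$ contributes equally to both sides.
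\end{proof}

The \emph{type} of a reduced monomial $\mu=\prod x_i^{\alpha_i}$ is the sequence $c$ of the numbers $\alpha_i+1$ in nondecreasing order. It satisfies $c_i\le n_i$, and $|\Div(\mu)|=\prod c_i$. The \emph{top monomial} of $Y=\prod_{i\in I}A_i$ is $\prod_{i\in I}x_i^{n_i-1}$.

Suppose that the type of $\mu$ ends with $n_{j+1},\ldots,n_m$. Then $\mu$ is divisible by the top monomial of a product of sets of these sizes, since no $m-j$ of the sizes have a larger sum.

For $0\le j\le\sigma$, let $b(j)$ be the type of degree $j$ of the form $(1,\ldots,1,c,n_{i+1},\ldots,n_m)$ with $1\le c\le n_i$. Let $w(j)$ be the product of its entries. The function $w$ is strictly increasing, $b(e)=b$ and $w(e)=W_1$.

\begin{lemma}\label{box}
A reduced monomial $\mu$ of degree $j$ has at least $w(j)$ divisors, with equality only if its type is $b(j)$.

If $\mu$ has degree $e$ and type $c\ne b$, there are entries $\alpha\in\{1,a\}$ and $\beta\ge\alpha+2$ of $b$ such that
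$$|\Div(\mu)|\ge\Big(1+\frac1\alpha\Big)\Big(1-\frac1\beta\Big)W_1 .$$
Equality holds only if $c$ is obtained from $b$ by replacing $\alpha,\beta$ with $\alpha+1,\beta-1$.
\end{lemma}

\begin{proof}
Let $c\ne b(j)$ be a type of degree $j$. Let $i$ be the first index with $c_i\ge2$, and $l$ the last index with $c_l<n_l$. Then $i<l$. Replacing $c_i,c_l$ with $c_i-1,c_l+1$ gives a type of the same degree with a smaller product. Repeating this, we reach $b(j)$.

If $j=e$, consider the last step, and put $\alpha=b_i$ and $\beta=b_l$. Then $\beta\ge\alpha+2$. Also $b_i<n_i$, so $i\le t+1$ and $\alpha\in\{1,a\}$.
\end{proof}

\subsection{Complete intersections in a grid}

\begin{lemma}\label{bezout}
Let $J\subset R$ be a homogeneous ideal which contains all the $x_i^{n_i}$ and a regular sequence of forms of degrees $c_1,\ldots,c_j$. Then
$$\dim_{\Kb} R/J\le c_1\cdots c_j\,n_{j+1}\cdots n_m .$$
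If $J=J_S$ with $S\subset X$ and equality holds, then $S$ is a complete intersection of type $(c_1,\ldots,c_j,n_{j+1},\ldots,n_m)$.
\end{lemma}

\begin{proof}
Suppose that the sequence has been extended to length $i-1$. The forms of degree $n_i$ in $(x_1^{n_1},\ldots,x_i^{n_i})$ generate an ideal of height $i$. As $\Kb$ is infinite, one of them avoids all the associated primes of the sequence, which have height $i-1$. So we can extend the sequence inside $J$ by forms of degrees $n_{j+1},\ldots,n_m$. The quotient of $R$ by the full sequence has the stated dimension. Finally, every nonzero form in $J_S$ is the leading form of an element of $I_S$.
\end{proof}

\begin{lemma}\label{cyl}
Let $j<m$ and $q=n_{j+1}$. Let $S\subset X$ be a complete intersection of type $(c_1,\ldots,c_j,n_{j+1},\ldots,n_m)$ with all $c_i<q$. Assume that $n_j<q$, or that all the sets of size $q$ are equal to a subfield $\F_q$. Then, after an $\F_q$-linear change of the coordinates of size $q$ in the second case,
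$$S=T\times A_{j+1}\times\cdots\times A_m,$$
where $T$ is a complete intersection of type $(c_1,\ldots,c_j)$.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_m$ define $S$ and put $\mathfrak a=(g_1,\ldots,g_j)$. Let $l$ be the last index with $n_l=q$. By Proposition \ref{app}, $\mathfrak a$ contains the $P_i$ with $n_i<q$, and $P_1,\ldots,P_l$ span a space of dimension at most $l-j$ modulo $\mathfrak a$. So $\mathfrak a$ contains linearly independent polynomials $u_1,\ldots,u_j$ which consist of all the $P_i$ with $n_i<q$ and, if $n_j=q$, of some combinations $\sum_{n_i=q}\lambda_i(x_i^q-x_i)$.

At a point $p\in S$ the differentials of $u_1,\ldots,u_j$ are independent. Their common kernel $V\subset\Kb^m$ does not depend on $p$: it is defined by the equations $v_i=0$ for $n_i<q$ and $\sum\lambda_iv_i=0$.

Write $u=Cg$, where $u=(u_1,\ldots,u_j)$, $g=(g_1,\ldots,g_j)$ and $C$ is a square matrix of polynomials. Differentiating at $p$ shows that $C(p)$ is invertible. For $v\in V$, each component of $u(p+\tau v)$ is $0$ or $(\sum\lambda_iv_i^q)\tau^q$. Hence $\tau^q$ divides $g(p+\tau v)$. Since the components of $g$ have degree less than $q$, they vanish on all of $p+V$.

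It follows that $u$ vanishes on $p+V$, so $\sum\lambda_iv_i^q=0$ for $v\in V$. Thus, if $n_j=q$, the space $V$ is stable under the Frobenius map and is defined over $\F_q$. After the allowed change of coordinates, $V=\{v_1=\cdots=v_j=0\}$ in both cases.

Let $T$ be the projection of $S$ to the first $j$ coordinates. Then $g$ vanishes on $T\times A_{j+1}\times\cdots\times A_m$. By Lemma \ref{bezout} this set has at most $|S|$ points, so it is $S$. Now $J_S$ is generated by $J_T$ and the $x_i^{n_i}$ with $i>j$. Counting minimal generators in each degree shows that $J_T$ is generated by forms of degrees $c_1,\ldots,c_j$.
\end{proof}

\begin{lemma}\label{fibre}
Let $f\in C_X(r)$ and $Y=A_{j+1}\times\cdots\times A_m$. Assume that one fibre $T=S_{p_0}$ is a complete intersection of type $(c_1,\ldots,c_j)$ with $\sum(c_i-1)=e-\sigma_Y$. Then $|S|\ge|T|\,|Y|$. If equality holds, $S$ is a complete intersection of type $(c_1,\ldots,c_j,n_{j+1},\ldots,n_m)$.
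\end{lemma}

\begin{proof}
Put $e_0=e-\sigma_Y$. Consider the matrix $G=(M_Y(\nu\nu'))$ indexed by $\nu,\nu'\in\Delta(T)$. By Lemma \ref{dual}, its entries are given by polynomials in $z=(x_{j+1},\ldots,x_m)$ of degree at most $\deg\nu+\deg\nu'-e_0$. The Hilbert series of $T$ is symmetric of degree $e_0$, so $2\sum_\nu\deg\nu=|T|e_0$. Therefore $\det G$ is constant.

This constant is not zero, because $\Delta(T)$ is a basis of the functions on $T$ and $\varphi_{p_0}$ vanishes nowhere on $T$. So $\Delta(T)$ is linearly independent on every fibre, and $|S|\ge|T|\,|Y|$.

Assume equality. Then $\Delta(T)$ is a basis of the functions on every fibre. Let $g_1,\ldots,g_j$ define $T$. On $S_p$ we can write $g_i=\sum_\nu u_{i\nu}(p)\nu$, where the $u_{i\nu}$ solve the linear system with matrix $G$ and right-hand side $(M_Y(g_i\nu'))_{\nu'}$. By Cramer's rule, $u_{i\nu}$ is a polynomial of degree at most $c_i-\deg\nu$. It vanishes at $p_0$, so it is zero if $\deg\nu\ge c_i$.

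Hence $g_i-\sum_\nu u_{i\nu}(z)\nu$ vanishes on $S$, has degree $c_i$, and its leading form reduces to $g_i^*$ at $z=0$. These polynomials and $P_{j+1},\ldots,P_m$ define $S$ as a complete intersection.
\end{proof}

\section{Minimum weight codewords and case where $t=m-1$}

\subsection{Proof of Theorem \ref{min}}

A complete intersection of type $b$ has $W_1$ points. Conversely, let $|f|=W_1$. By Lemmas \ref{std} and \ref{box}, $\Delta=\Div(\mu)$ for a monomial $\mu$ of type $b$. So $S$ has Hilbert series $[a][n_{t+2}]\cdots[n_m]$, and it lies in a subspace $\Pi$ of dimension $k$.

The coefficient of $\tau^a$ in this series is smaller than the number of monomials of degree $a$ in $k$ variables. Hence some polynomial of degree $a$ on $\Pi$ vanishes on $S$. Its leading form and those of the $t$ equations of $\Pi$ make a regular sequence, and we conclude by Lemma \ref{bezout}.\qed

\subsection{Proof of Proposition \ref{last}}

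\begin{lemma}\label{four}
Let $S$ be the support of a measure of order at least $j\ge2$. If $|S|\le j+2$ and $S$ is not collinear, then $j=2$ and $S$ is a quadrangle.
\end{lemma}

\begin{proof}
The set $\Delta$ contains two variables and a monomial $\mu$ of degree $j$. If $\mu$ is not a power of a variable, then $j+2\ge|\Div(\mu)|\ge2j$. Otherwise $\Delta\setminus\Div(\mu)$ is a single variable, and part 3 of Lemma \ref{std} gives $j-1\le1$. In both cases $j=2$, and $S$ consists of four points spanning a plane. Their affine dependence is unique up to a scalar and involves all four points, so no three are collinear.
\end{proof}

If $t=m-1$, then $a=e+1<n_m$, so $X$ contains $a+1$ collinear points. By \eqref{lagrange}, any $a+1$ collinear points are the support of a measure of order at least $a>e$. A quadrangle is the support of a measure of order at least $2$. Lemma \ref{four} shows that there are no other supports with $a+1$ points.\qed

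\section{Case where $t\le m-2$ and $a\le n-2$}

\subsection{The Hilbert series of the support}

The first lemma holds for every value of $a$.

\begin{lemma}\label{gap}
Let $e\ge2a$ and let $f\in C_X(r)$ satisfy $|f|>W_1$. If $\Delta$ contains a monomial $\mu$ of type $b$, then $|f|\ge W_1+w(e-2a)$. If equality holds, then $\Delta\setminus\Div(\mu)=\nu\Div(\rho)$, where $\deg\nu=a$ and $\rho$ has type $b(e-2a)$.
\end{lemma}

\begin{proof}
Let $\mu=\prod x_i^{\alpha_i}$ and $\Gamma=\Delta\setminus\Div(\mu)$. An element of $\Gamma$ which is minimal for divisibility has the form $x_i^{\alpha_i+1}$ with $\alpha_i+1<n_i$. The last $k-1$ entries of $b$ come from a top monomial, so such an element has degree $1$ or $a$.

Since $\Gamma$ is not empty, part 3 of Lemma \ref{std} gives an element of $\Gamma$ of degree at least $e-a$. Write it as $\nu\rho$ with $\nu$ minimal in $\Gamma$. Then $\deg\rho\ge e-2a$ and $\nu\Div(\rho)\subset\Gamma$. Lemma \ref{box} gives the inequality and the case of equality.
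\end{proof}

\begin{lemma}\label{series}
Let $t\le m-2$ and $a\le n-2$. If $|f|>W_1$, then $|f|\ge(a+1)(n-1)N$. If equality holds, the Hilbert series of $S$ is $[a+1][n-1][n_{t+3}]\cdots[n_m]$.
\end{lemma}

\begin{proof}
Let $\mu\in\Delta$ have degree $e$.

Assume first that $\mu$ has type $b$. We have $b(e-2a)=(1^{t+1},n-a-1,n_{t+3},\ldots,n_m)$. The result follows from Lemma \ref{gap} and the identity
$$[a][n]+\tau^a[n-a-1]=[a+1][n-1].$$

Otherwise, take $\alpha$ and $\beta$ as in Lemma \ref{box}. If $\beta\ge n$, then
$$(1+1/\alpha)(1-1/\beta)\ge(1+1/a)(1-1/n),$$
with equality only for $\alpha=a$ and $\beta=n$. If $\beta<n$, then $\beta=a\ge3$ and $\alpha=1$. The same inequality is then strict, since $2(1-1/a)\ge1+1/a$. Hence $|f|\ge(a+1)(n-1)N$, and equality forces $\Delta=\Div(\mu)$ with $\mu$ of type $b'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

A product of subsets of the $A_i$ whose cardinalities are the entries of $b'$ is a complete intersection of type $b'$, hence the support of a codeword. With Lemma \ref{series} this gives the value of $W_2$.

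Let $|f|=W_2$. By Lemma \ref{series}, $S$ spans a subspace $\Pi$ of dimension $k$. In the polynomial ring of $\Pi$, the ideal of leading forms of $S$ has the same Hilbert function as $(y_1^{a+1},y_2^{n-1},y_3^{n_{t+3}},\ldots,y_k^{n_m})$. So there are polynomials $D$ and $E$ on $\Pi$, of degrees $a+1$ and $n-1$ and vanishing on $S$, such that $D^*$ does not divide $E^*$ and $D^*,E^*$ generate this ideal in degrees at most $n-1$.

If $D^*$ and $E^*$ are coprime, Lemma \ref{bezout} gives the result. Assume that their greatest common divisor $G$ has degree $c$, where $1\le c\le a$. We shall split off a minimum weight support, in the manner of Davis \cite{Da}.

We apply Lemma \ref{bezout} to $J_S+(G)$, and to $J_S:G$, which contains the coprime forms $D^*/G$ and $E^*/G$. Both ideals contain the leading forms of the $t$ equations of $\Pi$. We get
\begin{align*}
|S|&=\dim_{\Kb} R/(J_S+(G))+\dim_{\Kb} R/(J_S:G)\\
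&\le cnN+(a+1-c)(n-1-c)N=|S|-c(a-c)N .
\end{align*}
So $c=a$. Write $D^*=GL$ and $E^*=GQ$. Here $L$ is linear, $\deg Q=n-1-a$, and $L$ does not divide $Q$.

The polynomial $QD-LE$ vanishes on $S$ and has degree at most $n-1$. So it equals $uD+\gamma E$, with $\deg u<\deg Q$ and $\gamma$ constant. Thus
$$(Q-u)D=(L+\gamma)E .$$
As $L+\gamma$ does not divide $Q-u$, there is a polynomial $\widetilde G$ of degree $a$ with $D=(L+\gamma)\widetilde G$ and $E=(Q-u)\widetilde G$.

Let $S_1$ be the set of zeros of $\widetilde G$ in $S$. Both $L+\gamma$ and $Q-u$ vanish on $S\setminus S_1$. By Lemma \ref{bezout},
$$|S_1|\le anN,\qquad|S\setminus S_1|\le(n-1-a)N .$$
These bounds add up to $|S|$, so both are equalities and $S_1$ is a complete intersection of type $b$. Hence $S_1$ is the support of a codeword, which is not proportional to $f$. But $|\Delta_{\ge e}|=1$ by Lemma \ref{series}. This contradicts part 1 of Lemma \ref{std}.\qed

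\begin{remark}
Apart from the existence of words of the two weights, the proofs of Theorems \ref{min} and \ref{main} need only two properties of $X$. The first is that $X$ is a complete intersection of type $(n_1,\ldots,n_m)$. The second is that the Hilbert series of each subset of $X$ counts a set of reduced monomials closed under division. The second follows from the first under the Eisenbud-Green-Harris conjecture, which is proved in characteristic zero in the preprint \cite{OA}. Granting that result, on any complete intersection in characteristic zero no weight lies strictly between $anN$ and $(a+1)(n-1)N$, and the words of these weights have the supports described above. We do not use this remark.
\end{remark}

\subsection{Case where $X=\F_q^2$}

The next lemma is \cite[Lemma 5.2]{Le}, where it rests on results about blocking sets. We derive it from Theorem \ref{main}.

\begin{lemma}\label{plane}
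Let $X=\F_q^2$ and $2\le s\le q-1$. Up to a scalar, a second weight codeword $f$ of $C_X(s)$ is the product of the equations of $s$ distinct $\F_q$-lines. Either these lines are concurrent, or $s-1$ of them are parallel and the last one is transversal.
\end{lemma}

\begin{proof}
Here $a=q-s$, and $S$ is the complete intersection of two curves $D$ and $E$ of degrees $a+1$ and $q-1$. Since $S$ determines $f$ up to a scalar, we may take $f$ defined over $\F_q$. We may also take $D$ defined over $\F_q$, because any nonzero element of $I_S$ of degree $a+1$ can serve as $D$.

Consider a curve over $\F_q$ of degree at most $d$, where $d\ge2$. Suppose that one of its points $p\in\F_q^2$ is on no $\F_q$-line contained in the curve. Each of the $q+1$ lines through $p$ has at most $d-1$ other points of the curve. One of them meets the curve multiply at $p$, and so has at most $d-2$ other points. Hence the curve has at most $(q+1)(d-1)$ points in $\F_q^2$.

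\begin{itemize}
\item Assume $2s\le q+1$. The number of zeros of $f$ is $sq-s+1$, which exceeds both $(q+1)(s-1)$ and $q(s-1)$. So $f$ is a product of $s$ distinct $\F_q$-lines, not all parallel. List them, starting with any two which meet. Each line after the first meets the union of the previous ones, and the number of zeros forces it to do so in exactly one point. Therefore any three of the lines with distinct directions are concurrent.

If there are at least three directions, all the lines are concurrent. If there are two directions, with $i$ and $s-i$ lines, then $i(s-i)=s-1$, so $i=1$ or $i=s-1$.

\item Assume $2s\ge q+2$. Then $|S|=(a+1)(q-1)>(q+1)a$, so $S$ is covered by $\F_q$-lines contained in $D$. Each of them meets $E$ in at most $q-1$ points. Hence there are $a+1$ such lines, each has exactly one point outside $S$, and no two meet in $S$. It follows that they are all concurrent or all parallel.

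In the first case, $f$ vanishes on the $s$ other lines through the common point. In the second case, $f$ vanishes on the $s-1$ other parallel lines, and its last factor is a transversal line.\qedhere
\end{itemize}
\end{proof}

\section{Case where $t\le m-2$ and $a=n-1$}

This section proves Theorem \ref{exc}. We normalize every $A_i$ so that it contains $0$ and $1$. We denote by $U$ the value of $W_2$ stated in the theorem.

\subsection{First reductions}

The functions $1$ and $x_l$ on $A_{t+1}\times\cdots\times A_m$ show that
\begin{equation}\label{upper}
\Lambda\le n^2N,\qquad\text{and}\qquad\Lambda\le n^2N(1-1/n_l)\quad\text{whenever }n_l>n .
\end{equation}
If $n=2$, then $k\ge3$ because $e\ge2$. The function $x_{t+1}+x_{t+2}+x_{t+3}-1$ shows that
\begin{equation}\label{five}
\Lambda\le 5N/2\qquad\text{if }n=n_{t+3}=2\text{ and }\operatorname{char}K\ne2 .
\end{equation}

\begin{lemma}\label{field}
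If $n\ge3$ and $\Lambda\ge(n^2-1)N$, then all the sets of size $n$ are equal to a subfield $\F_n$ of $K$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the sets of two coordinates of size $n$. A line with $i$ points in $A\times A'$ gives an affine function of weight $(n^2-i)N$. So every line with at least two points in $A\times A'$ has $n$ of them. The diagonal gives $A=A'$.

For distinct $\alpha,\beta\in A$, the map $x\mapsto\alpha+(\beta-\alpha)x$ then preserves $A$. Hence $A\setminus\{0\}$ is a multiplicative group and $1-A=A$. Since $\alpha-\beta=\alpha(1-\beta/\alpha)$ for $\alpha\ne0$, we get $\alpha-A=A$ for all nonzero $\alpha\in A$. It follows that $\beta+\alpha-1=\alpha-(1-\beta)\in A$ for all $\beta\in A$. So the additive stabilizer of $A$ has at least $n-1$ elements. Its order divides $n$, so it is $A$, and $A$ is a field.
\end{proof}

An affine map sends a measure of order at least $e$ to a measure of order at least $e$, so lifts are codewords. Conversely, let $S$ lie in a subspace $\Pi$ of dimension $k$. Choose $k$ coordinates which map $\Pi$ bijectively onto $K^k$, and let $Y$ be the product of their sets. Then $f$ is a lift of $M_Y(1)$. Thus the lifts are exactly the codewords whose support has dimension at most $k$, and their smallest weight above $W_1$ is $\Lambda$.

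The sets in (a), (b), (c) have dimension greater than $k$ and have $16N$, $8N$, $3N$ points respectively. They are supports of codewords. Indeed, $T$ is the support of a measure of order at least $2$, $3$, $2$ respectively, and we take its product with $1/\omega_Y$, where $Y=A_{j+1}\times\cdots\times A_m$.

Now let $t\ge1$. If $n=3$, then $A_1\times\cdots\times A_{t+2}$ always contains a parallelepiped, so $W_2\le8N$. If $n=2$ and $K\ne\F_2$, the function $x_{t+1}+\lambda x_{t+2}$ with $\lambda\ne0,-1$ gives $\Lambda\le3N$. If $K=\F_2$, a set $T$ as in (c) is formed by the origin, four independent vectors and their sum. So $W_2\le U$ in all cases.

\medskip
\emph{From now on, $f$ is a codeword with $W_1<|f|\le U$ whose support has dimension greater than $k$.} In particular $t\ge1$. We must show that $|f|=U$ and that $S$ is one of the sets (a), (b), (c). Let $\mu$ be the initial monomial of $\varphi$. When $n\in\{3,4\}$ we put
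$$d=6-n,\qquad j=t+d-1,\qquad\Theta=2^d\,n_{j+1}\cdots n_m .$$
So $\Theta=16N$ if $n=4$, $\Theta=8N$ if $n=3$, and $U\le\Theta$.

\begin{lemma}\label{types}
Either $\mu$ has type $b$, or $n\in\{3,4\}$, $\Delta=\Div(\mu)$ and $\mu$ has type $(1^{t-1},2^d,n_{j+1},\ldots,n_m)$.
\end{lemma}

\begin{proof}
If $\deg\mu>e$, then $|\Div(\mu)|\ge w(e+1)=n^2N\ge U$. So $\Delta=\Div(\mu)$ and $\mu$ has type $b(e+1)$. Then $\Delta$ contains only $k$ variables, a contradiction.

So $\deg\mu=e$. Assume that its type is not $b$, and take $\alpha$, $\beta$ as in Lemma \ref{box}. If $\alpha=a$, then $\beta>n$, and the bound of that lemma is $n^2N(1-1/\beta)$. This is at least $U$ by \eqref{upper}. So equality holds, and again $\Delta$ contains only $k$ variables.

Hence $\alpha=1<a$. In this case $n\ge3$, $\beta\ge\max(3,n-1)$, and the bound is $2(1-1/\beta)W_1$. For $n=3$ it is at least $8N$. For $n\ge4$ it is at least $2(n-2)nN\ge n^2N$. Since $|f|\le U$, we get $\beta=3$, $n\le4$ and equality throughout.
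\end{proof}

\subsection{Case where $n\ge3$}

\begin{lemma}\label{eight}
Let $K\supset\F_3$ and let $T\subset\F_3^j$ be the support of a measure of order at least $3$. If $|T|\le8$ and $T$ is not coplanar, then $T$ is a parallelepiped.
\end{lemma}

\begin{proof}
The measure defines a nondegenerate bilinear form on the functions on $T$, for which the affine functions form a totally isotropic subspace. So $2(\dim T+1)\le|T|$, which gives $\dim T=3$ and $|T|=8$. We may regard $T$ as the support of a polynomial $h$ of degree at most $3$ on $\F_3^3$. No plane meets $T$ in exactly one point, since $C_{\F_3^2}(3)$ has minimum weight $2$.

Suppose that every plane meets $T$. Each of the $13$ parallel classes then splits $T$ as $2+3+3$ or $2+2+4$, so its planes contain at most $8$ pairs of points of $T$. But each of the $28$ pairs lies in $4$ planes, and $4\cdot28>13\cdot8$. So some plane misses $T$, and we may write $h=z\,g(x,y,z)$ with $\deg g\le2$.

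The polynomials $g_\pm=g(x,y,\pm1)$ are nonzero and have the same quadratic part. Their weights are at least $3$ and add up to $8$. Suppose for instance that $|g_+|=3$. Its support is a line by Theorem \ref{min}, so we may assume $g_+=\lambda(1-x^2)$. If $g_-$ involves $y$, it has at most $3$ zeros. If not, its weight is a multiple of $3$. In neither case is its weight $5$.

So $|g_+|=|g_-|=4$. By Lemma \ref{plane} we may assume $g_\pm=\lambda(x-\alpha_\pm)(y-\beta_\pm)$ with $\alpha_\pm,\beta_\pm\in\F_3$. Let $\alpha(z)$ and $\beta(z)$ be the affine functions with these values at $z=\pm1$. Then $T$ is the parallelepiped defined by $z\ne0$, $x\ne\alpha(z)$, $y\ne\beta(z)$.
\end{proof}

\begin{lemma}\label{goal}
Let $n\in\{3,4\}$ and $|S|=\Theta$. Let $Y'$ be a product of $m-j$ of the sets, of sizes $n_{j+1},\ldots,n_m$, with top monomial $\zeta$. Then $S$ is as in (a) or (b) as soon as one of the following holds.
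\begin{enumerate}
\item Some fibre of $S$ above $Y'$ has at most $2^d$ points and dimension at least $d$.
\item There are $d$ variables $v$ such that $v\zeta\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume 2. Suppose that one of these variables $v$ is the leading monomial of a polynomial vanishing on a fibre $S_p$. Multiplying by the reduced indicator polynomial of $p$ in $Y'$ gives an element of $I_S$ with leading monomial $v\zeta$, which is impossible. So every fibre has dimension at least $d$. As $|S|=2^d|Y'|$, condition 1 holds.

Assume 1. We have $\Lambda\ge U\ge|S|=\Theta$, so the sets of size $n$ are equal to $\F_n$ by Lemma \ref{field}. Permuting the coordinates of size $n$, we may take $Y'=A_{j+1}\times\cdots\times A_m$. The fibre is the support of a measure of order at least $e-\sigma_{Y'}=d$. It is a quadrangle if $n=4$ (Lemma \ref{four}) and a parallelepiped if $n=3$ (Lemma \ref{eight}).

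By Lemma \ref{fibre}, $S$ is a complete intersection of type $(1^{t-1},2^d,n_{j+1},\ldots,n_m)$. By Lemma \ref{cyl} we may assume $S=T\times Y'$, with $T$ a complete intersection of type $(1^{t-1},2^d)$; if $j=m$ there is nothing to do. Lemma \ref{four} or Lemma \ref{eight} now applies to $T$.
\end{proof}

In the second case of Lemma \ref{types}, $|S|=\Theta$ and condition 2 holds. So we assume that $\mu$ has type $b$.

Then $\mu$ is $y^{n-2}$ times the top monomial of a product $Z$ of sets of sizes $n_{t+2},\ldots,n_m$. We call the coordinates of $Z$, in this order, $z=(z_2,\ldots,z_k)$. The coordinate $y$ has a set $A_y$ of size $n-1$ or $n$, and all other coordinates have size at most $n$. Since $S$ has dimension greater than $k$, some coordinate $x$ is not an affine function of $(y,z)$ on $S$. Put
$$Y=A_y\times Z,\qquad g_i=M_Y(x^i)\quad(i=0,1,2).$$

If $|A_y|=n-1$, then $g_i$ is a polynomial of degree at most $i$. In this case $g_0$ is a nonzero constant, since $\langle\varphi,\mu\rangle\ne0$, and $|g_0|=W_1$. If $|A_y|=n$, then $g_i$ has degree at most $i+1$. By \eqref{lagrange}, the coefficient of $y$ in $g_0$ is then $\langle\varphi,\mu\rangle\ne0$. We distinguish three cases.

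\paragraph{First case: $|g_0|>W_1$.}
Then $|A_y|=n$ and $|S|\ge|g_0|\ge\Lambda\ge|S|$. So $S$ projects bijectively onto the support of $g_0$.

\emph{Assume $n\ge4$.} Each fibre of $S$ above $Z$ has at most $n$ points and is the support of a measure of order at least $n-2$. Suppose that one of them is not collinear. By Lemma \ref{four}, $n=4$ and this fibre is a quadrangle. Lemma \ref{fibre} then gives $|S|=\Theta$, and Lemma \ref{goal} applies.

Otherwise $x=\alpha(z)y+\beta(z)$ on $S$, for some functions $\alpha$ and $\beta$. By Lemma \ref{dual}, $M_Z(y^{n-3})=0$ and $\gamma=M_Z(y^{n-2})$ is a constant, which is nonzero because $\langle\varphi,\mu\rangle\ne0$. By the same lemma, $\gamma\alpha=M_Z(xy^{n-3})$ is constant, and then $\gamma\beta=M_Z((x-\alpha y)y^{n-2})$ is affine. This contradicts the choice of $x$.

\emph{Assume $n=3$.} Let $Y_0$ be the set of zeros of $g_0$ in $Y$. All the $g_i$ vanish on $Y_0$. At any other point $g_i=x^ig_0$, where $x$ is read on the point of $S$ above it. In particular $g_0$ does not divide $g_1$.

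The polynomial $H=g_0g_2-g_1^2$ has degree at most $4$ and vanishes on $Y$. So $H=\sum L_iP_i$, the sum being over the coordinates of $Y$, with $\deg L_i\le1$. The differential of $H$ vanishes on $Y_0$, hence so does every $L_i$. The $L_i$ are not all multiples of $g_0$, for otherwise $g_0$ would divide $g_1^2$. So $Y_0$ lies in a subspace of codimension $2$, and $|Y_0|\le N$.

As $9N-|Y_0|=|S|\le8N$, we get $|Y_0|=N$ and $\Lambda=8N$. By Lemma \ref{field} the sets of size $3$ are equal to $\F_3$. By \eqref{upper} the larger sizes are at least $9$.

Write the points of $Y$ as $(v,u)$, where $v$ gathers the coordinates of size $3$. As $x$ takes its values in $\F_3$, the product $g_1(g_1-g_0)(g_1+g_0)$ vanishes on $Y$. Its degree is at most $6$, so for each $v$ it is the zero polynomial in $u$. Hence $g_1(v,u)=c(v)g_0(v,u)$ as polynomials in $u$, with $c(v)\in\F_3$, and $x=c(v)$ on $S$.

If $g_0$ involves a coordinate of $u$, comparing the coefficients of this coordinate shows that $c$ is affine. Otherwise $g_0$ depends only on $v$ and vanishes on one ninth of $Y$. After an $\F_3$-affine change, $g_0=\theta_1v_1+\theta_2v_2$ with $\theta_1,\theta_2$ independent over $\F_3$. Taking components in $cg_0=g_1$, we see that each function $cv_i$ ($i=1,2$) has degree at most $2$. It vanishes for $v_i=0$, so $cv_i=\ell_iv_i$ with $\ell_i$ affine. The functions $\ell_1$ and $\ell_2$ agree on the set $v_1v_2\ne0$, which spans the space. So $\ell_1=\ell_2$, and $c$ is affine on the support of $g_0$. In both situations we contradict the choice of $x$.

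\paragraph{Second case: $|g_0|=W_1$ and $g_0$ does not divide $g_1$.}
Then $|A_y|=n$. Up to a scalar, $g_0=y-\ell(z)$ with $\ell$ affine and $\ell(Z)\subset A_y$. The polynomial $Q(z)=g_1(\ell(z),z)$ is nonzero and has degree at most $2<n$. So its weight on $Z$ is at least $(n-2)N$. Above a point where $g_0=0$ and $g_1\ne0$ there are at least two points of $S$. Hence
$$|S|\ge W_1+2|Q|\ge(n^2+n-4)N .$$
Since $|S|\le U$, this forces $n\in\{3,4\}$, $|S|=\Theta$ and equality throughout.

By Lemma \ref{field} the sets of size $n$ are equal to $\F_n$. As $\ell(Z)\subset\F_n$, the function $\ell$ involves only coordinates of size $n$ and has its coefficients in $\F_n$. So we may assume $g_0=y$. The word $Q$ has minimum weight in $C_Z(2)$. By Theorem \ref{min} and Lemma \ref{cyl}, we may assume that its support is defined by $z_2\in B$, with $|B|=n-2$. Thus the fibre of $S$ above $(y,z)$ has one point if $y\ne0$, two points if $y=0$ and $z_2\in B$, and none otherwise.

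If $n=4$, fix $y=0$ and $z_3,\ldots,z_k$. We get a fibre with four points, which are not collinear. If $n=3$, fix $z_3,\ldots,z_k$. We get a fibre with eight points. Its projection to the $(y,z_2)$-plane spans this plane and is not injective, so the fibre is not coplanar. In both cases Lemma \ref{goal} applies.

\paragraph{Third case: $|g_0|=W_1$ and $g_0$ divides $g_1$.}
Write $g_1=\ell g_0$ with $\ell$ affine in $(y,z)$. The measure $(x-\ell)\varphi$ is nonzero, has order at least $e-1$, and annihilates every polynomial in $(y,z)$. So its initial monomial has the form $x'\rho$, where $x'$ is a variable which does not divide $\mu$ and $\deg\rho\ge e-2$.

By Lemma \ref{std}, $\Delta$ contains the disjoint sets $\Div(\mu)$ and $x'\Div(\rho)$. Hence
$$|S|\ge W_1+w(e-2)=\begin{cases}2(n-2)nN&\text{if }n\ge4,\\8N&\text{if }n=3.\end{cases}$$
So $n\in\{3,4\}$, $|S|=\Theta$, $\Delta=\Div(\mu)\cup x'\Div(\rho)$, and $\rho$ has type $b(e-2)$.

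This type ends with $n_{j+1},\ldots,n_m$. So $\rho$ is divisible by the top monomial $\zeta$ of a product of sets of these sizes. Since $x'\zeta\in\Delta$ is reduced, $x'$ does not divide $\zeta$. Therefore $\zeta$ divides $\mu$. Exactly $k-(m-j)=d-1$ variables $v$ divide $\mu$ but not $\zeta$, and $v\zeta\in\Delta$ for each of them. Together with $x'$, they give condition 2 of Lemma \ref{goal}.

This proves Theorem \ref{exc} for $n\ge3$.

\subsection{Case where $n=2$}

By Lemma \ref{types}, $\mu$ has type $b$. After a permutation of the coordinates of size $2$, it is the top monomial of $Z=A_{t+2}\times\cdots\times A_m$. So $X=\{0,1\}^{t+1}\times Z$, with $|Z|=2N$ and $\sigma_Z=e$.

The function $M_Z(1)$ is a nonzero constant, which we may take equal to $1$. In particular no fibre above $Z$ is empty. For $i\le t+1$ and a multi-index $\alpha$, put
$$\ell_i=M_Z(x_i)\in C_Z(1),\qquad Q_\alpha=M_Z\Big(\prod_i(x_i-\ell_i)^{\alpha_i}\Big)\in C_Z(|\alpha|).$$
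We also write $Q_{il}=M_Z((x_i-\ell_i)(x_l-\ell_l))$. Since $x_i^2=x_i$ on $X$, we have $Q_{ii}=\ell_i(1-\ell_i)$. The formula for $W_1$ shows that the minimum weight of $C_Z(h)$ is at least $2^{-h}|Z|$ for every $h$, and equals $N(1-1/n_{t+3})$ for $h=2$.

\paragraph{Assume that some $Q_{ii}$ is nonzero.}
Say $Q_{11}\ne0$. If $Q_{11}(p)\ne0$, then $x_1$ takes both values on $S_p$. So $|S|\ge2N+|Q_{11}|$. The right-hand side is the weight of the affine function $x_1+\ell_1-1$ on $\{0,1\}\times Z$, so it is at least $\Lambda$. Hence $|S|=\Lambda=2N+|Q_{11}|$. The fibres above the support of $Q_{11}$ have two points, and the others have one.

Let $i\le t+1$. On a fibre with one point, $x_i=\ell_i$. On a fibre $S_p$ with two points,
$$x_i-\ell_i=\varepsilon_i(p)(x_1-\ell_1)\qquad\text{with }\varepsilon_i(p)\in\{0,1,-1\}.$$
Thus $Q_{1i}=\varepsilon_iQ_{11}$ and $Q_{ii}=\varepsilon_i^2Q_{11}$. If $Q_{ii}=0$, then $\varepsilon_i=0$. If $Q_{ii}\ne0$, the argument above applies to $i$ and shows that $Q_{ii}$ has the same support as $Q_{11}$, so $\varepsilon_i$ does not vanish.

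Suppose that $\varepsilon_i$ is not constant. Then $\operatorname{char}K\ne2$, and the supports of the two nonzero words $Q_{11}\pm Q_{1i}$ of $C_Z(2)$ partition that of $Q_{11}$. So
$$\Lambda\ge2N+2N\Big(1-\frac1{n_{t+3}}\Big)=4N\Big(1-\frac1{2n_{t+3}}\Big).$$
This contradicts \eqref{upper} if $n_{t+3}>2$, and \eqref{five} if $n_{t+3}=2$. Hence every $\varepsilon_i$ is constant. Then $S$ has dimension at most $k$, which is again a contradiction.

\paragraph{So all the $Q_{ii}$ are zero.}
Then $\ell(p)=(\ell_i(p))_i$ belongs to $\{0,1\}^{t+1}$ for every $p\in Z$. Let $\psi_p$ be $\varphi_p$ minus the unit mass at $\ell(p)$. These are measures on $\{0,1\}^{t+1}$ of order at least $2$. They are not all zero, since $|S|>|Z|$.

Let $h\ge2$ be the least positive integer such that $Q_\alpha\ne0$ for some $\alpha$ with $|\alpha|=h$. Every $\psi_p$ has order at least $h$. If $Q_\alpha(p)\ne0$, then $\psi_p\ne0$, so its support has at least $2^h$ points and $|S_p|\ge2^h-1$. Therefore
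$$3N\ge U\ge|S|\ge2N+(2^h-2)|Q_\alpha|\ge2N+2N(1-2^{1-h})\ge3N .$$
So $|S|=U=3N$, $h=2$ and $|Q_\alpha|=N/2$. The last equality gives $n_{t+3}=2$, and \eqref{five} then gives $\operatorname{char}K=2$.

The fibres above the support $Z_0$ of $Q_\alpha$ have three points, and the other fibres are the single points $\ell(p)$. This holds for every nonzero $Q_{il}$ in place of $Q_\alpha$. So the nonzero $Q_{il}$ are minimum weight words with the same support, and they are proportional.

Let $p\in Z_0$. The support of $\psi_p$ consists of $\ell(p)$ and the three points of $S_p$. These four points are affinely dependent, so they form a plane $\ell(p)+\F_2u+\F_2v$, on which $\psi_p=1$. A direct computation gives $Q_{il}(p)=u_iv_l+v_iu_l$. The column space of this matrix is spanned by $u$ and $v$. Hence $V=\F_2u+\F_2v$ does not depend on $p$.

The $\ell_i$ take their values in $\F_2$, so they involve only coordinates of size $2$ and have their coefficients in $\F_2$. Replacing $x_i$ by $x_i+\ell_i$, we may assume $\ell=0$. By Theorem \ref{min} and Lemma \ref{cyl}, we may also assume that $Z_0$ is defined by $x_{t+2}=x_{t+3}=0$. Then $S=T\times A_{t+4}\times\cdots\times A_m$, where
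$$T=\big((V\setminus\{0\})\times\{0\}\big)\cup\big(\{0\}\times(\F_2^2\setminus\{0\})\big).$$
This is case (c), and the proof of Theorem \ref{exc} is complete.\qed

\begin{remark}\label{torus}
Let all the sizes be equal to $n$, with $s=1$ and $k\ge3$. On a product of $k$ of the sets, every reduced monomial of degree $e$ has the minimal type. So Lemma \ref{gap} gives $\Lambda\ge(n-1)(n^2+1)n^{k-3}$. On the torus $(\F_q^*)^3$, where $n=q-1$, the equation $x+y+z=1$ has $n^2-n+1$ solutions, and the bound is attained. Theorem \ref{exc} therefore gives
$$W_2=(n-1)(n^2+1)n^{k-3}\qquad\text{for }X=(\F_q^*)^m .$$
Thus $W_2=51\cdot4^{k-3}$ on $(\F_5^*)^m$, whereas $W_2=4^k$ for $R_4(r,m)$, although the sizes are the same.
\end{remark}

\section{Case where the sets are nested fields}

We prove Theorem \ref{tower}. Here $\omega_X$ is constant. The listed words have the required degree and weight, so we show that there are no others.

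We start with a reduction valid for any set $S\subset X$. Let $I$ be the set of indices $i$ such that $x_i$ is not an affine function of $x_1,\ldots,x_{i-1}$ on $S$. Then $|I|$ is the dimension of $S$. For $l\notin I$, the coordinate $x_l$ agrees on $S$ with a unique affine function $\ell_l$ of the $x_i$ with $i\in I$ and $i<l$. All these coordinates take their values in the field $A_l$, so $\ell_l$ has its coefficients in $A_l$. The transformation which replaces each $x_l$ by $x_l-\ell_l$ therefore preserves $X$. So we may always assume that $x_l=0$ on $S$ for $l\notin I$.

\subsection{Case where $a\le n-2$}

By Theorem \ref{main} and Lemma \ref{cyl}, we may assume $S=T\times A_{t+3}\times\cdots\times A_m$, with $T$ a complete intersection of type $(1^t,a+1,n-1)$. By the reduction above, we may regard $T$ as a subset of $A_i\times A_{i'}$, where $i<i'\le t+2$. It is the complete intersection of two plane curves $D$ and $E$ of degrees $a+1$ and $n-1$.

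Every element of $I_T$ of degree less than $n-1$ is a multiple of $D$. As $P_i$ and $P_{i'}$ are coprime, $n_{i'}\ge n-1$. The sizes are powers of one prime, so $n_{i'}=n$, and we may take $i'=t+2$.

If $n_i=n$, we may take $i=t+1$, and Lemma \ref{plane} gives the two stated forms.

If $n_i<n$, then $n_i<n-1$, so $D$ divides $P_i$. Hence $T\subset B\times\F_n$, with $B\subset A_i$ and $|B|=a+1$. By Lemma \ref{dual}, $T$ is the support of an affine function on the grid $B\times\F_n$. This function has $a+1$ zeros, and $2\le a+1<n$. So its zero line has an equation $x_{t+2}=\lambda x_i+\gamma$ with $\lambda,\gamma\in\F_n$. Replacing $x_{t+2}$ by $x_{t+2}-\lambda x_i-\gamma$ gives the first stated form.

\subsection{Case where $a=n-1$}

By Theorem \ref{exc}, it remains to compute $\Lambda$ and to describe the lifts of this weight.

All the sizes are multiples of the characteristic. So a product $Y$ of $k$ of the sets with $\sigma_Y\ge e$ must have sizes $n_{t+1},\ldots,n_m$. A subspace of dimension $k-1$ has at most $nN\le W_1$ points in $X$, so the support of a lift of weight $\Lambda$ has dimension exactly $k$. By the reduction above, such a lift can be taken to be $\delta g$, where $g=\gamma+\sum_{i>t}\lambda_ix_i$.

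The linear part of $g$ is an additive map from $A_{t+1}\times\cdots\times A_m$ onto the $\F_n$-vector space $V=\sum\lambda_iA_i$. So the proportion of zeros of $g$ is $1/|V|$ if $\gamma\in V$, and $0$ otherwise. The weight $W_1$ corresponds to the proportion $1/n$.

If $K=\F_n$, it follows that $\Lambda=n^2N$, and this weight is reached only by nonzero constants.

If $K\ne\F_n$, it follows that $\Lambda=(n^2-1)N$, and this weight is reached exactly when $|V|=n^2$ and $\gamma\in V$. Suppose that $\lambda_l\ne0$ for some $l$ with $n_l>n$. Then $n_l=n^2$ and $V=\lambda_lA_l$. So $g/\lambda_l$ has its coefficients in $A_l$ and involves only coordinates of size at most $n^2$. We can take it as the new coordinate $x_l$. Otherwise $g=\theta_1\ell_1+\theta_2\ell_2$, where $\theta_1,\theta_2$ is a basis of $V$ and $\ell_1,\ell_2$ are $\F_n$-affine functions with independent linear parts. We take $\ell_1$ and $\ell_2$ as the new coordinates $x_{t+1}$ and $x_{t+2}$.\qed

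\appendix
\section{Appendix: Complete intersections}

We recall the classical facts used above.

\begin{proposition}\label{app}
Let $S$ be a complete intersection of type $(c_1,\ldots,c_m)$, defined by $g_1,\ldots,g_m$.
\begin{enumerate}
\item The ideal $J_S$ is generated by $g_1^*,\ldots,g_m^*$, and the Hilbert series of $S$ is $[c_1]\cdots[c_m]$. Every $h\in I_S$ can be written $h=\sum h_ig_i$ with $\deg(h_ig_i)\le\deg h$.
\item Up to a scalar, there is exactly one nonzero measure of order at least $\sum(c_i-1)$ supported in $S$, and its support is all of $S$.
\end{enumerate}
\end{proposition}

The forms $g_i^*$ make a regular sequence, so the quotient of $R$ by them has Hilbert series $[c_1]\cdots[c_m]$ and dimension $|S|$. They therefore generate $J_S$, and the last assertion of part 1 follows by induction on $\deg h$.

In part 2, existence and uniqueness follow from part 1 and Lemma \ref{std}. The assertion on the support is the Cayley-Bacharach theorem: a polynomial of degree less than $\sum(c_i-1)$ which vanishes at all points of $S$ but one vanishes on $S$ (see \cite{EGH}).

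\end{document}
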